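\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ho}{H^1_0(\Omega)}
\newcommand{\Hl}{H^1_{\rm loc}(\Omega)}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Dp}{\mathcal D^+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{The exact solvability threshold for quasilinear problems\\
with quadratic growth in the gradient\\ and a noncoercive zeroth order term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
$$u\in\Ho,\qquad -{\rm div}(A(x)Du)=H(x,u,Du)+f(x)+a_0(x)u\quad\text{in }\mathcal D'(\Omega),$$
where $\Omega\subset\mathbb R^N$ is a bounded domain, $N\ge3$, $A$ is bounded and coercive, and
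$-c_0A\xi\xi\le H\sign(s)\le\gamma A\xi\xi$ for some $c_0$.
Hamour and Murat solved it for small $f\in L^{N/2}$ and small $a_0\ge0$ in $L^q$, $q>N/2$.
We replace their conditions by an exact one. If $\cN(f)$ is the best constant in a Hardy type
inequality built from $A$ and $a_0$, the problem is solvable for every $H$ when $\gamma\cN(f)<1$,
and has no solution for some $H$ when $\gamma\cN(f)>1$. Equality gives existence if $A$ is symmetric
or $\Omega$ is Lipschitz. In the limiting classes $f^\#\le\kappa|x|^{-2}$,
$a_0^\#\le\lambda|x|^{-2}/\log(R/|x|)$, the sharp condition is
$\lambda+2\sqrt{\alpha\gamma\kappa}\le\alpha(N-2)$, where $\alpha$ is the coercivity constant.
For fixed $c_0$ and small $f$, smallness of $a_0$ can be replaced by nonresonance.
In contrast, $q=N/2$ cannot be allowed.
\end{abstract}

\section{Introduction}

This paper is concerned with the quasilinear problem
\begin{equation}\label{P}
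\left\{\begin{array}{l}
u\in\Ho,\\[1mm]
-{\rm div}(A(x)Du)=H(x,u,Du)+f(x)+a_0(x)\,u\quad\text{in }\mathcal D'(\Omega),
\end{array}\right.
\end{equation}
where $\Omega$ is a bounded open subset of $\mathbb R^N$, $N\ge3$, the matrix $A$ is bounded, measurable
and coercive, and the Carath\'eodory function $H$ satisfies, for some $\gamma>0$ and $c_0\ge0$,
\begin{equation}\label{H}
-c_0A(x)\xi\xi\le H(x,s,\xi)\sign(s)\le\gamma A(x)\xi\xi
\quad\text{a.e. }x\in\Omega,\ \forall s\in\mathbb R,\ \forall\xi\in\mathbb R^N.
\end{equation}

B.~Hamour and F.~Murat \cite{HM} considered $f\in L^{N/2}(\Omega)$ and $a_0\in L^q(\Omega)$, $q>N/2$,
with $a_0\ge0$, $a_0\ne0$. Under two smallness conditions on these data they obtained a solution such that
$e^{\delta_0|u|}-1\in\Ho$ for some $\delta_0\ge\gamma$, together with an a priori estimate.
Neither the conditions nor the estimate involve $c_0$. Our main goal is to determine exactly the data for
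which such a conclusion holds.

\medskip
We first recall earlier work, according to the sign of $a_0$.

When $a_0\le-\alpha_0<0$, no restriction on the size of $f$ is needed; see L.~Boccardo, F.~Murat and
J.-P.~Puel \cite{BMP}, and A.~Dall'Aglio, D.~Giachetti and J.-P.~Puel \cite{DGP}.

When $a_0=0$, V.~Ferone and F.~Murat found the sharp bound on $\|f\|_{N/2}$ in \cite{FM1}, and they
treated $f\in L^{N/2,\infty}(\Omega)$ with $a_0\le0$ in \cite{FM2}. For $a_0=0$ the solvability of the model
equation $-\Delta u=|Du|^2+f$ is tied to the inequality $\int f\phi^2\le\int|D\phi|^2$; see
B.~Abdellaoui, A.~Dall'Aglio and I.~Peral \cite{ADP}, B.~Jaye, V.~Maz'ya and I.~Verbitsky \cite{JMV},
and K.~Adimurthi and N.~C.~Phuc \cite{AP}.

When $a_0\ge0$, $a_0\ne0$, the results we know for general $A$ and $H$ assume smallness.
Besides \cite{HM}, these are the theorem of L.~Jeanjean and B.~Sirakov \cite[Theorem 1]{JS} on bounded
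solutions with $f,a_0\in L^q(\Omega)$, $q>N/2$, and the variant of \cite{HM} with $f$ in a Zygmund space due to
B.~Hamour \cite{Ha}. More is known for $-\Delta u=\mu(x)|Du|^2+f+\lambda c(x)u$ with $f,c\in L^q(\Omega)$.
For this equation, continua of solutions and multiplicity are studied in \cite{ACJT,So,DJ,DFJ}, and \cite{NS}
covers operators in nondivergence form. In particular, for $\mu\ge\mu_1>0$, $q>N$ and $\Omega$ of class $C^{1,1}$,
C.~De~Coster and L.~Jeanjean \cite{DJ} show that critical values of the parameters exist, and they find
solutions beyond the first eigenvalue.

\medskip
With respect to these papers we obtain the following results.

In the setting of \cite{HM}, we give a formula for the solvability threshold (Theorem \ref{T1}) and a necessary
and sufficient condition for the conclusion of \cite{HM} (Theorem \ref{T2}). The datum $f$ may change sign and
the matrix $A$ need not be symmetric. The solution has finite exponential energy of every order.

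We then enlarge the classes of data to $f\in L^{N/2,\infty}(\Omega)$ and $a_0$ in a logarithmic Marcinkiewicz
class which contains every $L^q(\Omega)$, $q>N/2$. There we obtain an explicit condition (Theorem \ref{T3}).
When $c_0$ is fixed and $f$ is small, we allow nonresonant coefficients $a_0$ of any size and sign (Theorem \ref{T4}).
Theorem \ref{T5} shows that the constants in these two results are optimal, and that the theorem of \cite{HM}
is false for $q=N/2$. We do not address multiplicity or nonlinear principal parts.

\medskip
The paper is organized as follows. Section 2 contains the statements. Section 3 proves that our inequality
is equivalent to the existence of nonnegative local supersolutions, which we call barriers. It also shows,
by letting $c_0$ tend to infinity, that the inequality is necessary. Section 4 constructs a solution between two
barriers. Section 5 proves Theorems \ref{T1} and \ref{T2}; the main difficulty is that a barrier may be very
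large near $\partial\Omega$. Section 6 proves the other three theorems, and the Appendix contains two technical lemmas.

Several tools are borrowed. The change of unknown and the approximation in Section 4 follow \cite{FM1,HM},
and the strong convergence argument comes from \cite{BBM}. Supersolutions of the model equation were used for
general $H$ in \cite{BMP,JS}. Existence criteria obtained by convex duality go back to P.~Baras and M.~Pierre
\cite{BP} for semilinear equations, and our formula is related to the Donsker--Varadhan formula \cite{DV}
for the principal eigenvalue.

\section{Main results}

Throughout the paper $\gamma>0$ is fixed, $\Omega$ is a bounded open subset of $\mathbb R^N$, $N\ge3$, and
$$A\in L^\infty(\Omega)^{N\times N},\qquad A(x)\xi\xi\ge\alpha|\xi|^2\quad\text{with }\alpha>0.$$
We write $A\xi\eta=(A\xi)\cdot\eta$, $Lu=-{\rm div}(A\,Du)$, $2^*=\frac{2N}{N-2}$ and $2_*=\frac{2N}{N+2}$.
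The constant $C_N$ is that of Sobolev's inequality $\|v\|_{2^*}\le C_N\|Dv\|_2$, and $T_k$ is the truncation at
height $k$. The set of nonnegative functions of $C_c^\infty(\Omega)$ is denoted by $\Dp$.
Integrals are over $\Omega$ unless otherwise indicated.

Let $\cH(c_0)$ be the set of Carath\'eodory functions satisfying \eqref{H}, and let
$\cH=\bigcup_{c_0\ge0}\cH(c_0)$. By continuity in $s$, every $H\in\cH(c_0)$ satisfies
$|H|\le\max(c_0,\gamma)A\xi\xi$, also at $s=0$.

In the first two theorems we assume
\begin{equation}\label{data}
f\in L^{N/2}(\Omega),\qquad a_0\in L^q(\Omega),\quad \frac N2<q<\infty,\qquad a_0\ge0,
\end{equation}
and we define $r$ by $\frac1q+\frac1r=\frac2N$. In the first one we also assume that
\begin{equation}\label{nd}
a_0\text{ does not vanish identically on any connected component of }\Omega.
\end{equation}
For connected $\Omega$ this is the hypothesis $a_0\neq0$ of \cite{HM}. The property we characterize is
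\begin{equation}\tag{S}\label{S}
\left\{\begin{array}{l}
\text{for every $H\in\cH$, problem \eqref{P} has a solution $u$ such that, for all $\delta>0$,}\\[1mm]
e^{\delta|u|}-1\in\Ho\ \text{ and }\ \|D(e^{\delta|u|})\|_2\le Z_\delta,\ \text{ with $Z_\delta$ independent of $H$.}
\end{array}\right.
\end{equation}

For $V\in\Hl$ and $\varphi\in\Dp$ set
\begin{equation}\label{E}
E(V,\varphi)=\int A\,DV D\varphi-\int\big(A\,DVDV+a_0V\big)\varphi,\qquad
Q(\varphi)=\sup_{V\in\Hl,\ V\ge0}E(V,\varphi).
\end{equation}
One has $0\le Q(\varphi)<\infty$, because $|D\varphi|^2\le C\varphi$ for $\varphi\in\Dp$.
The functional $Q$ depends only on $A$ and $a_0$. With the convention $\inf\emptyset=+\infty$, we define
\begin{equation}\label{N}
\cN(f)=\inf\Big\{\mu>0:\ \Big|\int f\varphi\Big|\le\mu\,Q(\varphi)\quad\forall\varphi\in\Dp\Big\}.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{data} and \eqref{nd}.
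\begin{itemize}
\item[(i)] If $\gamma\cN(f)<1$, then \eqref{S} holds.
\item[(ii)] If $\gamma\cN(f)>1$, there exists $H\in\cH$ for which \eqref{P} has no solution.
\item[(iii)] If $\gamma\cN(f)=1$, and if $A$ is symmetric or $\Omega$ is Lipschitz, then \eqref{S} holds.
\end{itemize}
\end{theorem}

A \emph{barrier for $f$} is a function $U\in\Hl$ such that
\begin{equation}\label{bar}
U\ge0,\qquad LU\ge\gamma A\,DUDU+f+a_0U\quad\text{in }\mathcal D'(\Omega).
\end{equation}
No boundary condition is imposed on $U$.

\begin{theorem}\label{T2}
Assume \eqref{data}. The following are equivalent:
\begin{itemize}
\item[(a)] property \eqref{S};
\item[(b)] property \eqref{S} with the single value $\delta=\gamma$;
\item[(c)] both $f$ and $-f$ have a barrier which belongs to $L^r(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
The conclusion of \cite[Theorem 2.1]{HM} implies (b). Thus no sufficient condition for that conclusion can cover
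more data than (c). If $\gamma\cN(f)=1$, $A$ is not symmetric and $\Omega$ is not Lipschitz, barriers for $\pm f$
still exist (Theorem \ref{Teq}), but we have not decided whether they can always be chosen in $L^r(\Omega)$.
\end{remark}

\begin{remark}
For symmetric $A$ and $\phi\in C_c^\infty(\Omega)$, completing the square gives
$$Q(\phi^2)=\int A\,D\phi D\phi-\inf_{V\ge0}\int\Big(A(D\phi-\phi DV)(D\phi-\phi DV)+a_0V\phi^2\Big).$$
So $\gamma\cN(f)\le1$ is a Hardy inequality with a remainder term. If $a_0=0$ the remainder vanishes
(take $V=\log^+(|\phi|/t)$ and let $t\to0$), and one recovers the inequality used in \cite{ADP,JMV}.
\end{remark}

We turn to the limiting classes of data. Let $B_R$ be the ball centered at $0$ with $|B_R|=|\Omega|$, and let $v^\#$ be
the radially decreasing rearrangement of $|v|$ on $B_R$. Set
$$\kappa(f)=\sup_{B_R}|x|^2f^\#(x),\qquad \lambda(a_0)=\sup_{B_R}|x|^2\log\frac R{|x|}\ a_0^\#(x).$$
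Then $\kappa(f)<\infty$ means $f\in L^{N/2,\infty}(\Omega)$. The quantity $\lambda(a_0)$ is finite if
$a_0\in L^q(\Omega)$ with $q>N/2$, and its finiteness implies $a_0\in L^{N/2}(\Omega)$.

\begin{theorem}\label{T3}
Let $f\ne0$, $a_0\ge0$, $a_0\ne0$, and assume that $\kappa=\kappa(f)$ and $\lambda=\lambda(a_0)$ satisfy
\begin{equation}\label{sharp}
\lambda+2\sqrt{\alpha\gamma\kappa}\le\alpha(N-2).
\end{equation}
Let $c$ be the smallest root of $\alpha\gamma c^2-(\alpha(N-2)-\lambda)c+\kappa=0$, so that $0<2\gamma c<N-2$.
Then for every $H\in\cH$ problem \eqref{P} has a solution such that $e^{\gamma|u|}-1\in\Ho$ and
\begin{equation}\label{est3}
u^\#(x)\le c\log\frac R{|x|},\qquad \int e^{2\gamma|u|}|Du|^2\le\frac{N|\Omega|\,c^2}{R^2(N-2-2\gamma c)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $c_0\ge0$. Let $a_0$ be a measurable function of any sign such that
\begin{equation}\label{ess}
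\limsup_{x\to0}\ |x|^2\log\frac1{|x|}\ a_0^\#(x)<\alpha(N-2),
\end{equation}
and such that $z=0$ is the only solution in $\Ho$ of $Lz=a_0z$. Then there exists $\kappa_0>0$ such that,
whenever $\kappa(f)\le\kappa_0$ and $H\in\cH(c_0)$, problem \eqref{P} has a solution with $e^{\gamma|u|}-1\in\Ho$.
\end{theorem}

\begin{theorem}\label{T5}
Let $\Omega=B_R$, $A=\alpha I$, $H=\alpha\gamma|\xi|^2$, $\lambda>0$ and
$$a_0(x)=\frac{\lambda\,\chi_{B_{\rho_0}}(x)}{|x|^2\log(eR/|x|)},$$
where $\rho_0<R$ is so small that $C_N^2\|a_0\|_{N/2}<\alpha$. Problem \eqref{P} has no solution in either of the following cases:
\begin{itemize}
\item[(i)] $f=\kappa|x|^{-2}$ with $\kappa>0$ and $\lambda+2\sqrt{\alpha\gamma\kappa}>\alpha(N-2)$;
\item[(ii)] $\lambda\ge\alpha(N-2)$, $f\in L^{N/2,\infty}(\Omega)$, $f\ge0$ and $f\ne0$.
\end{itemize}
\end{theorem}

\begin{remark}
In Theorem \ref{T5}, both $\lambda(a_0)$ and the left-hand side of \eqref{ess} equal $\lambda$, and $a_0$ is nonresonant.
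Hence neither \eqref{sharp} nor \eqref{ess} can be weakened. Since $\|a_0\|_{N/2}\to0$ as $\rho_0\to0$, case (ii) also shows
that no smallness of $\|a_0\|_{N/2}$ and $\|f\|_\infty$ ensures existence. Nonresonance is necessary in
Theorem \ref{T4}, by the Fredholm alternative for $H=0$.
\end{remark}

\begin{remark}
The first condition of \cite{HM} is $C_N^2(\|a_0\|_{N/2}+\gamma\|f\|_{N/2})<\alpha$. In $B_R$, take for $a_0$ a small
positive constant, and take $f=\min(\kappa|x|^{-2},n)$ with $\kappa$ satisfying \eqref{sharp}.
These data are bounded and \eqref{S} holds for every $n$, although $\|f\|_{N/2}\to\infty$.
On the other hand, \eqref{ess} holds for every $a_0\in L^q(\Omega)$, $q>N/2$, however large.
\end{remark}

\section{An equivalence result}

In this Section we assume \eqref{data}. A nonnegative $U\in\Hl$ is a barrier for $f$ if and only if
$E(\gamma U,\varphi)\ge\gamma\int f\varphi$ for all $\varphi\in\Dp$. By mollification, \eqref{bar} can be tested with
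every nonnegative function of $H^1(\Omega)\cap L^\infty(\Omega)$ with compact support.
Young's inequality gives, for $V\ge0$ and $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{young}
\frac\alpha2\int|DV|^2\phi^2+\int a_0V\phi^2\le C\int|D\phi|^2-E(V,\phi^2).
\end{equation}

\begin{lemma}\label{Lcacc}
If $U$ is a barrier for $f$, there exists $C_0$ such that
\begin{equation}\label{cacc}
\int\big(|DU|^2+a_0U\big)\phi^2\le C_0\int|D\phi|^2\qquad\forall\phi\in\Ho.
\end{equation}
Moreover $U\in L^r_{\rm loc}(\Omega)$, and $U\in L^r(\Omega)$ if $\Omega$ is Lipschitz.
\end{lemma}

\begin{proof}
For smooth $\phi$, \eqref{cacc} follows from \eqref{young} and Sobolev's inequality; Fatou's lemma extends it to $\Ho$.
Hence $\int_B|DU|^2\le C\rho^{N-2}$ for every ball $B$ of radius $\rho$ with $2B\subset\Omega$.
By the Poincar\'e and John--Nirenberg inequalities, $\int_B|U-U_B|^r\le C|B|$ when $4B\subset\Omega$,
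where $U_B$ is the mean of $U$ on $B$. This gives the local assertion.

In a Lipschitz domain, a Whitney ball of radius $\rho$ is joined to a fixed ball by a chain of at most $C(1+|\log\rho|)$
Whitney balls, and the means of $U$ on consecutive balls differ by at most $C$. Summing over a Whitney covering, we get
$\int U^r\le C\int(1+|\log{\rm dist}(x,\partial\Omega)|)^r<\infty$.
\end{proof}

Fix a countable set $\{\varphi_i\}\subset\Dp$ with two properties. Every $\varphi\in\Dp$ is a $C^1$ limit of elements
of this set supported in a fixed compact set. For every compact $K\subset\Omega$, the set contains some $\phi^2$ with
$\phi\in C_c^\infty(\Omega)$ and $\phi=1$ on $K$.

\begin{lemma}\label{Lcomp}
Let $V_n\in\Hl$, $V_n\ge0$, satisfy $\liminf_nE(V_n,\varphi_i)\ge\gamma\int f\varphi_i$ for every $i$.
If \eqref{nd} holds, then $f$ has a barrier. If $V_n$ is bounded in $L^r(\Omega)$, then $f$ has a barrier in
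$L^r(\Omega)$, whether or not \eqref{nd} holds.
\end{lemma}

\begin{proof}
By \eqref{young}, $|DV_n|^2+a_0V_n$ is bounded in $L^1_{\rm loc}(\Omega)$. If $\omega\Subset\Omega$ is a smooth connected
open set with $\int_\omega a_0>0$, we have the Poincar\'e inequality
$\|v\|_{L^2(\omega)}\le C(\|Dv\|_{L^2(\omega)}+\int_\omega a_0|v|)$.
So in both cases $V_n$ is bounded in $\Hl$, and a subsequence converges weakly to some $V\ge0$.
Since $E(\cdot,\varphi)$ is concave and continuous, it is weakly upper semicontinuous.
Thus $E(V,\varphi)\ge\gamma\int f\varphi$ for $\varphi=\varphi_i$, and by density for all $\varphi\in\Dp$.
The barrier is $V/\gamma$.
\end{proof}

\begin{theorem}\label{Teq}
Assume \eqref{data} and \eqref{nd}. Then $f$ has a barrier if and only if $\gamma\int f\varphi\le Q(\varphi)$ for all
$\varphi\in\Dp$. Consequently $\gamma\cN(f)\le1$ if and only if both $f$ and $-f$ have a barrier.
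\end{theorem}

\begin{proof}
The inequality is clearly necessary. Conversely, fix $n$. Let $\mathcal C$ be the set of those $y\in\mathbb R^n$ for which
some nonnegative $V\in\Hl$ satisfies
$$y_i\le E(V,\varphi_i)-\gamma\int f\varphi_i,\qquad i=1,\dots,n.$$
It is convex, because $E$ is concave in $V$. Suppose that $0\notin\overline{\mathcal C}$. Then there exists $t\in\mathbb R^n$ with
$\sup_{y\in\mathcal C}t\cdot y<0$. The coordinates of a point of $\mathcal C$ can be decreased freely, so $t_i\ge0$.
Therefore $\varphi=\sum t_i\varphi_i$ belongs to $\Dp$ and satisfies $Q(\varphi)<\gamma\int f\varphi$, a contradiction.

Hence there is $V_n\ge0$ with $E(V_n,\varphi_i)\ge\gamma\int f\varphi_i-1/n$ for $i\le n$, and Lemma \ref{Lcomp} applies.
\end{proof}

The necessity of our condition rests on the functions
\begin{equation}\label{Hk}
H_k(x,s,\xi)=\big(\gamma+k\min(s^-,1)\big)A(x)\xi\xi,
\end{equation}
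which belong to $\cH(\gamma+k)$ and penalize the negative part of the solution.

\begin{lemma}\label{Lpen}
Let $\Omega_k\subset\Omega$ be a nondecreasing sequence of open sets with union $\Omega$. Let $u_k$ solve \eqref{P} in
$\Omega_k$ with $H=H_k$, and extend $u_k$ by zero. Then
$$\liminf_{k\to\infty}E(\gamma u_k^+,\varphi)\ge\gamma\int f\varphi\qquad\forall\varphi\in\Dp.$$
\end{lemma}

\begin{proof}
Set $z=u_k^-$ and $y=\int_0^z\min(t,1)\,dt$, so that $z\le y+\frac12$. Test the equation with $T_m(z)$, $m\ge1$,
use $T_m(z)\ge\min(z,1)$, and let $m\to\infty$. This gives
$$\alpha\|Dz\|_2^2+\alpha k\|Dy\|_2^2\le\int|f|z+\int a_0z^2\le C\big(1+\|Dy\|_2^2\big),$$
with $C$ independent of $k$. For large $k$ we deduce $\|Dy\|_2^2\le C/k$ and $\|Dz\|_2\le C$.
Hence $u_k^-\rightharpoonup0$ in $\Ho$. Since $H_k\ge\gamma A\xi\xi$, the equation gives, as soon as $\varphi$ is supported in $\Omega_k$,
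$$E(\gamma u_k^+,\varphi)-\gamma\int f\varphi\ge\gamma\int\big(A\,Du_k^-D\varphi-a_0u_k^-\varphi\big),$$
and the right-hand side tends to zero.
\end{proof}

\section{Existence of a solution between two barriers}

In this Section we only assume that $f$ and $a_0\ge0$ belong to $L^{N/2,\infty}(\Omega)$. By Hardy's inequality,
$\int|f|v^2\le C\|Dv\|_2^2$ for $v\in\Ho$. Define
$$\Psi(s)=\frac{e^{\gamma|s|}-1}{\gamma}\sign(s),\qquad P(x,t)=(1+\gamma|t|)\big(f(x)+a_0(x)\Psi^{-1}(t)\big).$$

\begin{lemma}\label{Lmin}
Let $U$ be a barrier for $f$ and $W=\Psi(U)$. If $w\in\Ho$ and $w\ge0$, then $m=\min(w,W)$ belongs to $\Ho$ and
\begin{equation}\label{min}
\int A\,Dm\,D(w-m)\ge\int P(x,m)(w-m).
\end{equation}
\end{lemma}

\begin{proof}
If $w\in\Dp$, take $k>\max w$ and test \eqref{bar} with $(1+\gamma T_k(W))(w-T_k(W))^+$. This function equals
$e^{\gamma U}(w-m)$. The quadratic terms cancel and we obtain \eqref{min}.

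In general, let $w_j\in\Dp$ converge to $w$ in $\Ho$ and a.e., and set $m_j=\min(w_j,W)$. By \eqref{min},
$$\int A\,Dm_jDm_j\le\int A\,Dm_jDw_j+\int|f|(1+\gamma w_j)w_j .$$
So $m_j$ is bounded in $\Ho$, and $m_j\rightharpoonup m$. We pass to the limit in \eqref{min} by weak lower semicontinuity
in $\int A\,Dm_jDm_j$, by Fatou's lemma in the term containing $a_0$, and by Vitali's theorem in the term containing $f$.
The last one is dominated by $|f|(1+\gamma w_j)w_j$, which converges in $L^1(\Omega)$.
\end{proof}

We will also use the following fact. If $F\in L^{N/2}(\Omega)$ and $Y$ is measurable and finite a.e., then for every $\varepsilon>0$
there is $C=C(\varepsilon,F,Y)$ such that
\begin{equation}\label{abs}
\int|F|y^2\le\varepsilon\|Dy\|_2^2+C\qquad\text{for all }y\in\Ho\text{ with }|y|\le Y.
\end{equation}
Indeed, the left-hand side is at most $K^2\|F\|_1+C_N^2\|F\chi_{\{Y>K\}}\|_{N/2}\|Dy\|_2^2$ for every $K$.

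\begin{proposition}\label{Pex}
Let $U_\pm$ be barriers for $\pm f$, and set $U=\max(U_+,U_-)$ and $F=|f|+a_0U$. Assume that
$$\text{\rm(a)}\quad F\in L^{N/2}(\Omega)\qquad\text{or}\qquad\text{\rm(b)}\quad Fe^{\gamma U}\in L^{2_*}(\Omega).$$
Then for every $H\in\cH$ problem \eqref{P} has a solution $u$ such that $-U_-\le u\le U_+$, $w=\Psi(u)\in\Ho$ and
\begin{equation}\label{en}
\alpha\|Dw\|_2^2\le\int Fe^{\gamma|u|}|w|.
\end{equation}
In case {\rm(a)} these solutions satisfy the estimates in \eqref{S}.
\end{proposition}

\begin{proof}
\textbf{First step: an approximate problem.} Set
$$B(x,t,\zeta)=\frac{\gamma\sign(t)}{1+\gamma|t|}A\zeta\zeta-(1+\gamma|t|)\,H\Big(x,\Psi^{-1}(t),\frac\zeta{1+\gamma|t|}\Big).$$
By \eqref{H}, $Bt\ge0$ and $|B|\le C_1A\zeta\zeta$, where $C_1=\gamma+\max(c_0,\gamma)$.
The function $B_n=\min(1,n|t|)\,T_n(B)$ is a bounded Carath\'eodory function with the same two properties.

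Let $W_\pm=\Psi(U_\pm)$ and $W=\Psi(U)$. For $v\in\Ho$ define
$$\mathcal P(v)=P\big(x,\max(-W_-,\min(v,W_+))\big).$$
For every $K>0$ one has
$$|\mathcal P(v)|\le Fe^{\gamma U}\qquad\text{and}\qquad|\mathcal P(v)|\le Fe^{\gamma K}+\gamma F\chi_{\{U>K\}}|v|.$$
Use the second bound in case (a) and the first in case (b). By H\"older's inequality and Vitali's theorem, $\mathcal P$ maps
weakly convergent sequences of $\Ho$ to strongly convergent sequences of $L^{2_*}(\Omega)$, and for every $\varepsilon>0$
\begin{equation}\label{sub}
\|\mathcal P(v)\|_{2_*}\le\varepsilon\|Dv\|_2+C_\varepsilon .
\end{equation}
Thus $v\mapsto L^{-1}(\mathcal P(v)-B_n(x,v,Dv))$ is continuous and compact, and maps a large ball of $\Ho$ into itself.
By Schauder's theorem there is $w_n\in\Ho$ such that
\begin{equation}\label{app}
Lw_n+B_n(x,w_n,Dw_n)=\mathcal P(w_n).
\end{equation}

\textbf{Second step: comparison.} Let $m=\min(w_n^+,W_+)$ and $\zeta=w_n^+-m\in\Ho$. On $\{\zeta>0\}$ one has $w_n>0$,
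$B_n\ge0$ and $\mathcal P(w_n)=P(x,m)$. By \eqref{app} and Lemma \ref{Lmin},
$$\int A\,Dw_n^+D\zeta\le\int P(x,m)\zeta\le\int A\,Dm\,D\zeta.$$
Hence $\zeta=0$, that is, $w_n\le W_+$. The same argument for $-w_n$ and $-f$ gives $w_n\ge-W_-$.
In particular $\mathcal P(w_n)=P(x,w_n)$.

\textbf{Third step: passage to the limit.} Testing \eqref{app} with $w_n$ gives $\alpha\|Dw_n\|_2^2\le\int\mathcal P(w_n)w_n$.
By \eqref{sub}, $w_n$ is bounded in $\Ho$, uniformly in $H$. For a subsequence, $w_n\rightharpoonup w$ and
$\mathcal P(w_n)\to P(x,w)$ in $L^{2_*}(\Omega)$. By Lemma \ref{Lstrong} of the Appendix, $w_n\to w$ strongly in $\Ho$,
and we may assume that $w_n$ and $Dw_n$ converge a.e.

Then $B_n(x,w_n,Dw_n)\to B(x,w,Dw)$ a.e. On $\{w\ne0\}$ this follows from continuity. On $\{w=0\}$ it follows from $Dw=0$ and
$|B_n|\le C|Dw_n|^2$. By Vitali's theorem the convergence holds in $L^1(\Omega)$, so that
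$$Lw+B(x,w,Dw)=P(x,w).$$
Testing this equation with $\varphi/(1+\gamma|w|)$, $\varphi\in C_c^\infty(\Omega)$, shows that $u=\Psi^{-1}(w)$ solves \eqref{P}.
Estimate \eqref{en} follows from the one for $w_n$.

\textbf{Fourth step: higher estimates in case (a).} We use the truncated powers of \cite{BK}. For $\beta,k>0$, test \eqref{app} with
$w_n\min(|w_n|,k)^{2\beta}$, and set $y=w_n\min(|w_n|,k)^\beta$. Dropping the nonnegative term containing $B_n$, we find
$$\frac\alpha{(1+\beta)^2}\|Dy\|_2^2\le(1+\gamma)\int F(1+y^2).$$
Since $|y|\le W^{1+\beta}$, \eqref{abs} bounds $\|Dy\|_2$ independently of $k$, $n$ and $H$. Therefore $|w|^\beta w$ is bounded in $\Ho$
independently of $H$, for every $\beta$. As $e^{\delta|u|}=(1+\gamma|w|)^{\delta/\gamma}$, this gives \eqref{S}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Replacing $u$ by $-u$ changes $f$ into $-f$ and $H(x,s,\xi)$ into $-H(x,-s,-\xi)$, and this preserves $\cH$.
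Each argument given below for $f$ therefore applies to $-f$ as well.

\begin{proof}[Proof of Theorem \ref{T2}]
If (c) holds, then $a_0U_\pm\in L^{N/2}(\Omega)$, and Proposition \ref{Pex} gives (a). Clearly (a) implies (b).
If (b) holds, the solutions $u_k$ corresponding to $H=H_k$ are bounded in $L^r(\Omega)$. Lemma \ref{Lpen} with $\Omega_k=\Omega$
and Lemma \ref{Lcomp} then give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
If \eqref{P} is solvable for every $H\in\cH$, Lemma \ref{Lpen} gives $\pm\gamma\int f\varphi\le Q(\varphi)$ for all $\varphi\in\Dp$.
Thus $\gamma\cN(f)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By Theorem \ref{T2} it suffices to find a barrier for $f$ in $L^r(\Omega)$.

\textbf{First step.} Choose $\theta$ with $\gamma\cN(f)<\theta<1$. By Theorem \ref{Teq}, $\pm f/\theta$ have barriers $U_\pm$.
Then $\theta U_\pm$ are barriers for $\pm f$. Write $U=U_+$, and let $C_0$ be its constant in \eqref{cacc}.

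Let $\Omega_n\Subset\Omega$ be an increasing exhaustion by open sets. By Lemma \ref{Lcacc}, case (a) of Proposition \ref{Pex} applies in $\Omega_n$.
It gives a solution $u_n\le\theta U$ of \eqref{P} in $\Omega_n$ with $H=H_n$, and $e^{\delta|u_n|}-1\in H^1_0(\Omega_n)$ for all $\delta$.
In view of Lemmas \ref{Lpen} and \ref{Lcomp}, we only have to bound $u_n^+$ in $L^r(\Omega)$.

We do so by lowering the coefficient of $U$ from $\theta$ to $0$ in small steps. Put $\delta=\gamma/(1-\theta)$, choose an integer $M$
such that $\varepsilon=\theta/M$ satisfies $4\delta\varepsilon C_0\le\alpha$, and define in $\Omega_n$
$$z_{n,j}=u_n-(\theta-j\varepsilon)U,\qquad j=0,\dots,M.$$
Then
$$z_{n,0}^+=0,\qquad z_{n,M}=u_n,\qquad z_{n,j}^+\le z_{n,j-1}^++\varepsilon U,\qquad z_{n,j}^+\le u_n^+\le U.$$
We show by induction on $j$ that $z_{n,j}^+$ is bounded in $L^r$, uniformly in $n$.

\textbf{Second step.} Fix $j\ge1$, and write $z=z_{n,j}$ and $\sigma=\theta-j\varepsilon$. We use the convexity device familiar from
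comparison principles. Since $Du_n=\sigma DU+(1-\sigma)\frac{Dz}{1-\sigma}$, one has
$$\gamma\big(A\,Du_nDu_n-\sigma A\,DUDU\big)\le\frac\gamma{1-\sigma}A\,DzDz\le\delta A\,DzDz.$$
On $\{z>0\}$ one has $u_n>0$, hence $H_n=\gamma A\,Du_nDu_n$. Subtract $\sigma$ times the inequality for $U$ from the equation for $u_n$.
For every nonnegative $\varphi\in H^1_0(\Omega_n)\cap L^\infty(\Omega_n)$ vanishing on $\{z\le0\}$, we get
\begin{equation}\label{zineq}
\int A\,DzD\varphi\le\int\big(\delta A\,DzDz+|f|+a_0z^+\big)\varphi .
\end{equation}

Let $y=e^{\delta z^+}-1$. Since $z\in H^1(\Omega_n)$ and $z^+\le u_n^+$, we have $z^+\in H^1_0(\Omega_n)$. Moreover
$$|Dy|\le\delta e^{\delta u_n^+}(|Du_n|+|DU|),$$
which belongs to $L^2(\Omega_n)$ by \eqref{cacc} with $\phi=e^{\delta u_n^+}-1$. Thus $y\in H^1_0(\Omega_n)$.
Taking $\varphi=(1+T_k(y))T_k(y)$ in \eqref{zineq} and letting $k\to\infty$, we obtain
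$$\alpha\|Dy\|_2^2\le\delta\int\big(|f|+a_0z^+\big)(1+y)y.$$

\textbf{Third step.} Let $K>0$. On $\{y\le1\}\cup\{U\le K\}$ the last integrand is at most $C_K(|f|+a_0)$. Elsewhere $(1+y)y\le2y^2$. Therefore
$$\alpha\|Dy\|_2^2\le C_K+2\delta\int_{\{U>K\}}\big(|f|+a_0z_{n,j-1}^+\big)y^2+2\delta\varepsilon\int a_0Uy^2 .$$
By \eqref{cacc}, the last term is at most $\frac\alpha2\|Dy\|_2^2$. The middle one is at most
$$2\delta C_N^2\Big(\|f\chi_{\{U>K\}}\|_{N/2}+\|a_0\chi_{\{U>K\}}\|_q\,\|z_{n,j-1}^+\|_r\Big)\|Dy\|_2^2 .$$
By the induction hypothesis, this is at most $\frac\alpha4\|Dy\|_2^2$ for some $K$ independent of $n$.
So $y$ is bounded in $\Ho$, and $z_{n,j}^+=\delta^{-1}\log(1+y)$ is bounded in $L^r$. The case $j=M$ is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
By Theorem \ref{Teq}, $f$ has a barrier $U$, and we again need one in $L^r(\Omega)$. If $\Omega$ is Lipschitz, Lemma \ref{Lcacc} concludes.
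Assume now that $A$ is symmetric.

\textbf{First step.} Let $W=\Psi(U)$ and $a_n=a_0\chi_{\{U\le n\}}$, and define $P_n$ as $P$ with $a_n$ in place of $a_0$.
The function $U$ is still a barrier for the coefficient $a_n$. On the cone of nonnegative functions of $\Ho$ consider
$$J_n(w)=\frac12\int A\,DwDw-\int\int_0^{w}P_n(x,\min(t,W))\,dt\,dx .$$
Since $|f|+a_nU\in L^{N/2}(\Omega)$, the bounds used for \eqref{sub} show that $J_n$ is coercive and weakly lower semicontinuous.
A minimizer $w_n$ satisfies, with $m=\min(w_n,W)$,
\begin{equation}\label{vi}
\int A\,Dw_nD(v-w_n)\ge\int P_n(x,m)(v-w_n)\qquad\forall v\in\Ho,\ v\ge0.
\end{equation}
Taking $v=m$ and using Lemma \ref{Lmin}, we get $w_n=m\le W$. Taking $v=0$ and $v=2w_n$, we get
\begin{equation}\label{neh}
\int A\,Dw_nDw_n=\int P_n(x,w_n)w_n .
\end{equation}

\textbf{Second step.} Put $X_n=1+\|Dw_n\|_2$ and, for $t\ge0$,
$$h(t)=\frac1\gamma(1+\gamma t)\log(1+\gamma t),\qquad\Gamma(t)=t\,h(t)-2\int_0^th .$$
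(The function $\Gamma$ also appears in \cite{JS}.) Since $\Gamma''(t)=\gamma t/(1+\gamma t)$, one has $\Gamma(t)\ge t^2/4-C$.
From $J_n(w_n)\le J_n(0)=0$ and \eqref{neh} we deduce $\int a_n\Gamma(w_n)\le\int fw_n$. Hence
$$\int a_nw_n^2\le CX_n .$$
Define $\eta>0$ by $2+\eta=2^*/q'$, so that $\int a_nw_n^{2+\eta}\le CX_n^{2+\eta}$. With $\varepsilon=\eta/(2+2\eta)$,
H\"older's inequality between these two estimates gives
$$\int a_nw_nh(w_n)\le C\int a_n\big(1+w_n^{2+\varepsilon}\big)\le CX_n^{3/2}.$$
By \eqref{abs} with $Y=W$, we also have $\int|f|(1+\gamma w_n)w_n\le\frac\alpha2\|Dw_n\|_2^2+C$.
Therefore \eqref{neh} shows that $w_n$ is bounded in $\Ho$.

By \eqref{vi}, $Lw_n\ge P_n(x,w_n)$. By Fatou's lemma, a weak limit $w\ge0$ of $w_n$ satisfies $Lw\ge P(x,w)$.
Testing with $\varphi/(1+\gamma w)$ shows that $\Psi^{-1}(w)$ is a barrier for $f$. It belongs to $L^r(\Omega)$ because $w\in\Ho$.
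\end{proof}

\section{Proofs of Theorems \ref{T3}, \ref{T4} and \ref{T5}}

For $0<2\gamma c<N-2$ we use the following functions on $B_R$:
\begin{equation}\label{gc}
w_c=\Psi\Big(c\log\frac R{|x|}\Big)\in H^1_0(B_R),\qquad
g_c=-\alpha\Delta w_c=\frac{\alpha c(N-2-\gamma c)}{|x|^2}\Big(\frac R{|x|}\Big)^{\gamma c}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{sharp} the root $c$ is real and positive. Since $\lambda>0$, one has $2\gamma c\le N-2-\lambda/\alpha<N-2$.
The equation defining $c$ reads $\kappa+\lambda c=\alpha c(N-2-\gamma c)$. Hence
\begin{equation}\label{impl}
v^\#\le c\log\frac R{|x|}\quad\Longrightarrow\quad e^{\gamma v^\#}\big(f^\#+a_0^\#v^\#\big)\le g_c .
\end{equation}
Define $W_0=0$, $U_j=\Psi^{-1}(W_j)$, and $W_{j+1}\in\Ho$ by
$$LW_{j+1}=e^{\gamma U_j}\big(|f|+a_0U_j\big).$$
By induction, \eqref{impl} and Lemma \ref{Lsym} of the Appendix show that $W_j^\#\le w_c$ and that the right-hand sides are bounded in $L^{2_*}(\Omega)$.
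By the maximum principle the sequence $W_j$ is nondecreasing. It therefore converges in $\Ho$ to some $W=\Psi(U)$ with
$$LW=e^{\gamma U}(|f|+a_0U)\in L^{2_*}(\Omega),\qquad W^\#\le w_c.$$
Thus $U$ is a barrier for $|f|$, hence for $f$ and $-f$. Case (b) of Proposition \ref{Pex} gives a solution with $|u|\le U$.
Finally \eqref{en}, \eqref{impl} and the Hardy--Littlewood inequality yield
$$\alpha\|D\Psi(u)\|_2^2\le\int_{B_R}g_cw_c=\alpha\int_{B_R}|Dw_c|^2,$$
and computing the last integral gives \eqref{est3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\ell(\rho)=\log(eR/\rho)$. For bounded $v$ define the norm
$$[v]=\sup_{0<\rho<R}\frac1{\ell(\rho)|B_\rho|}\int_{B_\rho}v^\# .$$
Then $v^\#(x)\le[v]\,\ell(|x|)$. Since $[v]\le\|v\|_\infty/\ell(\rho)+\|v\|_1/|B_\rho|$ for every $\rho$, this norm is continuous for the
$L^1$ topology on bounded subsets of $L^\infty(\Omega)$.

Put $a_n=T_n(a_0)$ and $f_n=T_n(f)$. By \eqref{ess}, $a_0\in L^{N/2}(\Omega)$. By the Fredholm alternative, $L-a_0$ is an isomorphism from $\Ho$ onto
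$H^{-1}(\Omega)$, and so is $L-a_n$ for large $n$. For $t\in[0,1]$ consider the problem
\begin{equation}\label{hom}
u\in\Ho\cap L^\infty(\Omega),\qquad Lu-a_nu=t\big(T_n(H(x,u,Du))+f_n\big).
\end{equation}

\textbf{First step: an energy estimate.} Let $0<4\gamma c\le N-2$ and $\kappa(f)\le c^2$, and let $u$ solve \eqref{hom} with $[u]\le c$.
Then $w=\Psi(u)$ satisfies
\begin{equation}\label{weq}
Lw+b=g,\qquad bw\ge0,\qquad|b|\le C_1A\,DwDw,
\end{equation}
where $b=e^{\gamma|u|}\big(\gamma\sign(u)A\,DuDu-tT_n(H)\big)$ and $g=e^{\gamma|u|}(tf_n+a_nu)$.
By \eqref{ess}, $a_0^\#\,\ell(|x|)\le C|x|^{-2}$ on $B_R$. Hence
$$e^{\gamma u^\#}(f^\#+a_0^\#u^\#)\le Cc\,|x|^{-2-(N-2)/4}.$$
Fix $s$ with $2_*<s<4N/(N+6)$. By the Hardy--Littlewood inequality, and then by testing \eqref{weq} with $w$,
\begin{equation}\label{small}
\|g\|_s\le Cc,\qquad\|Du\|_2\le\|Dw\|_2\le Cc .
\end{equation}

\textbf{Second step: a sphere without solutions.} We claim that there exist $c$ as above and $n_0$ with the following property:
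if $n\ge n_0$, $t\in[0,1]$, $H\in\cH(c_0)$ and $\kappa(f)\le c^2$, then no solution of \eqref{hom} has $[u]=c$.

Otherwise there are solutions $u_j$ with $[u_j]=c_j\to0$, corresponding to data as above and to indices $n_j\to\infty$.
By \eqref{small}, $z_j=u_j/c_j$ is bounded in $\Ho$ and $\|Lz_j-a_{n_j}z_j\|_1\le Cc_j$.
Every weak limit of $z_j$ thus solves $Lz=a_0z$. By nonresonance, $z_j\to0$ in $L^1(\Omega)$.

By \eqref{ess} there are $\lambda_1\in(0,\alpha(N-2))$ and $\rho_1>0$ such that $a_0^\#\,\ell(|x|)\le\lambda_1|x|^{-2}$ in $B_{\rho_1}$.
Outside $B_{\rho_1}$, the function $a_0^\#$ is bounded and $z_j^\#\le\|z_j\|_1/|B_{\rho_1}|\to0$.
So for large $j$ we have $a_0^\#u_j^\#\le\lambda_1c_j|x|^{-2}$ in all of $B_R$. Omitting the index $j$, we get for large $j$
$$e^{\gamma u^\#}\big(f^\#+a_0^\#u^\#\big)\le e^{\gamma c}\,\frac{c\,(c+\lambda_1)}{|x|^2}\Big(\frac R{|x|}\Big)^{\gamma c}\le g_c .$$
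Let $y\ge0$ be the function given by Lemma \ref{Lsym} for $v=u$. Testing \eqref{weq} and the equation for $y$ with $(\pm w-y)^+$ shows that $|w|\le y$.
Therefore $u^\#\le c\log(R/|x|)$, and
$$\frac1{|B_\rho|}\int_{B_\rho}u^\#\le\min\Big(\|u\|_\infty,\ c\Big(\ell(\rho)-1+\frac1N\Big)\Big)\qquad\text{for }0<\rho<R.$$
This implies $[u]<c$, a contradiction. The claim is proved, and we set $\kappa_0=c^2$.

\textbf{Third step: existence.} For large $n$ let
$$S_nv=(L-a_n)^{-1}\big(T_n(H(x,v,Dv))+f_n\big).$$
This map is continuous on $\Ho$. Its range is precompact in $\Ho$ and, by Stampacchia's estimate, bounded in $L^\infty(\Omega)$.
Schauder's theorem gives a fixed point $u_n$ of
$$v\mapsto\frac{c\,S_nv}{\max(c,[S_nv])}.$$
It solves \eqref{hom} for some $t\in(0,1]$, with $[u_n]\le c$, and with $[u_n]=c$ if $t<1$. By the second step, $t=1$.

By \eqref{small}, the right-hand sides of \eqref{weq} are precompact in $H^{-1}(\Omega)$. By Lemma \ref{Lstrong}, a subsequence of $\Psi(u_n)$ converges
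strongly in $\Ho$. Then $u_n$ converges strongly to some $u$ with $\Psi(u)\in\Ho$. By Vitali's theorem,
$T_n(H(x,u_n,Du_n))\to H(x,u,Du)$ in $L^1(\Omega)$, and $u$ solves \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Suppose that $u$ is a solution, and set $\kappa=0$ in case (ii). Testing with $T_k(u^-)$ gives $\alpha\|Du^-\|_2^2\le\int a_0(u^-)^2$.
Hence $u\ge0$, and $u\ne0$ since $f\ne0$.

Let $G=-\alpha\Delta u\in L^1(B_R)$, $\nu=N-2$ and $t=\log(eR/\rho)$. Denote by $y(t)$ the mean of $u$ on $\partial B_\rho$, and by $g(t)$ the mean of
$\rho^2G$ there. Integrating the equation over $B_\rho$ shows that $p=y'$ satisfies
\begin{equation}\label{p}
\alpha p(t)=\int_t^\infty e^{-\nu(s-t)}g(s)\,ds\ge0 .
\end{equation}
So $y$ is nondecreasing, and positive for large $t$. Differentiating \eqref{p} and using Jensen's inequality on spheres, we find
for $t\ge t_0=\log(eR/\rho_0)$
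\begin{equation}\label{ode}
\alpha(\nu p-p')=g\ge\alpha\gamma p^2+\kappa+\lambda\,\frac yt .
\end{equation}
In particular $p'\le\nu p-\gamma p^2$. Thus $p$ is bounded on $[t_0,\infty)$ and $\mu=\liminf_{t\to\infty}y(t)/t$ is finite.

Integrate \eqref{ode} over $(t_0,T)$, divide by $T$, and use $\int_{t_0}^Tp^2\ge(y(T)-y(t_0))^2/T$. Letting $T\to\infty$ along a sequence which realizes $\mu$,
we obtain
\begin{equation}\label{mu}
\alpha\nu\mu\ge\alpha\gamma\mu^2+\kappa+\lambda\mu .
\end{equation}
In case (i) this forces $\mu>0$ and $\alpha\nu\ge\lambda+2\sqrt{\alpha\gamma\kappa}$, a contradiction.

In case (ii), \eqref{mu} forces $\mu=0$. But \eqref{p}, \eqref{ode} and the convexity of $1/s$ give
$$\alpha y'(t)\ge\lambda\,y(t)\int_t^\infty e^{-\nu(s-t)}\frac{ds}s\ge\frac\lambda\nu\,\frac{y(t)}{t+1/\nu}.$$
As $\lambda\ge\alpha\nu$, the function $y(t)/(t+1/\nu)$ is nondecreasing for $t\ge t_0$. Hence $\mu>0$, again a contradiction.
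\end{proof}

\section{Appendix}

\subsection{Strong convergence}

The argument below is that of \cite{BBM}; see also \cite{FM1,HM}.

\begin{lemma}\label{Lstrong}
Let $w_n\rightharpoonup w$ in $\Ho$ and $g_n\to g$ in $H^{-1}(\Omega)$. Assume that $Lw_n+b_n=g_n$ in $\mathcal D'(\Omega)$, where the measurable
functions $b_n$ satisfy $b_nw_n\ge0$ and $|b_n|\le C_1A\,Dw_nDw_n$. Then $w_n\to w$ strongly in $\Ho$.
\end{lemma}

\begin{proof}
We may assume that $w_n\to w$ a.e. Let $G_k(s)=s-T_k(s)$. Testing with $T_m(G_k(w_n))$ and letting $m\to\infty$ gives
$$\alpha\limsup_n\|DG_k(w_n)\|_2^2\le\langle g,G_k(w)\rangle,$$
which tends to zero as $k\to\infty$. It remains to prove, for fixed $k$, that $z_n=T_k(w_n)-T_k(w)$ tends to zero in $\Ho$.

The function $\psi(s)=se^{C_1^2s^2}$ satisfies $\psi'-2C_1|\psi|\ge\frac12$. Use $\psi(z_n)$ as test function.
On $\{|w_n|>k\}$ one has $b_n\psi(z_n)\ge0$. On $\{|w_n|\le k\}$ one has
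$|b_n|\le2C_1(A\,Dz_nDz_n+A\,DT_k(w)DT_k(w))$. Hence
\begin{align*}
\frac\alpha2\|Dz_n\|_2^2\le{}&\langle g_n,\psi(z_n)\rangle-\int A\,DT_k(w)D\psi(z_n)\\
&+\int A\,DG_k(w_n)DT_k(w)\,\psi'(z_n)+2C_1\int A\,DT_k(w)DT_k(w)\,|\psi(z_n)|.
\end{align*}
The first two terms tend to zero because $\psi(z_n)\rightharpoonup0$ in $\Ho$. The third tends to $\int A\,DG_k(w)DT_k(w)=0$.
The fourth tends to zero by dominated convergence.
\end{proof}

\subsection{A symmetrization estimate}

We use Talenti's theorem \cite{Ta}: if $g\in L^{2_*}(\Omega)$ and $y\in\Ho$ solves $Ly=g$, then
\begin{equation}\label{tal}
y^\#(x)\le\frac1\alpha\int_{|x|}^R\frac1{|\partial B_\rho|}\Big(\int_{B_\rho}g^\#\Big)d\rho .
\end{equation}

\begin{lemma}\label{Lsym}
Let $0<2\gamma c<N-2$, and let $w_c$, $g_c$ be given by \eqref{gc}. Assume that
$e^{\gamma v^\#}(f^\#+a_0^\#v^\#)\le g_c$ in $B_R$. Then $g=e^{\gamma|v|}(|f|+|a_0||v|)$ is bounded in $L^{2_*}(\Omega)$ by a constant
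independent of $v$, and the solution $y\in\Ho$ of $Ly=g$ satisfies $y^\#\le w_c$.
\end{lemma}

\begin{proof}
The Hardy--Littlewood inequality gives $\int_{B_\rho}g^\#\le\int_{B_\rho}g_c$ for every $\rho$. Hence $g^\#\le C|x|^{-2-\gamma c}$, which belongs to
$L^{2_*}(B_R)$ since $2+\gamma c<(N+2)/2$. With $g_c$ in place of $g^\#$, the right-hand side of \eqref{tal} equals $w_c(x)$.
\end{proof}

\end{document}
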